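# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR A MANY-SERVER QUEUE WITH RANDOM SERVICE RATES

Claude

*Autonomous unpublished manuscript*

Atar (2008) proved that a queue with renewal arrivals and many exponential servers with i.i.d. rates has a one-dimensional diffusion limit in the Halfin–Whitt regime, when each arrival is sent to the server that has been idle longest. We give a short proof under the same hypotheses. Once the arrival times are revealed, the length of an idle period is known just before it begins, and is the same whichever server begins it. This expresses the error in the one-dimensional equation as a martingale plus two terms that are bounded pathwise. All three vanish because the largest rate is $o(n^{1/2})$. We also prove the limit theorem for routing to the fastest server, without bounded rates or a special initial configuration, and a version of the first result for general deterministic rates.

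**1. Introduction.** Halfin and Whitt [6] showed that the number of customers in a critically loaded queue with many identical exponential servers is approximated by a one-dimensional diffusion. When the rates differ, the capacity lost to idleness depends on which servers are idle, and the number of customers no longer satisfies a closed equation. Atar [2] proved that, for i.i.d. rates, the equation closes again in the limit under two policies. Policy P1 selects the server that has been idle longest. Policy P2 selects the fastest idle server, and had been studied for finitely many server pools by Armony [1].

We know of two proofs of the result for P1. The one in [2] divides the range of the rates into short intervals and represents the servers of each interval as a pool. It estimates four error terms up to a stopping time, and then refines the partition. Büke and Qin [5] instead introduce a measure-valued process that records how idleness is shared among the rates. They prove tightness of shifted versions of this process and identify the limit by martingale methods. Their framework also covers abandonment and other policies, which we do not consider, and it is developed further in [4].

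The proof given here needs no partition of the rates, no truncation and no measure-valued process. Under P1, a server that joins $i$ other idle servers waits for exactly $i+1$ arrivals. If the whole arrival process is included in the information at time zero, the length of this wait is the value of a predictable process $V$ common to all servers. Up to boundary terms, the idle time of a server is therefore the integral of $V$ against its departure process. We sum these integrals with weights chosen so that the Poisson drifts cancel exactly. The resulting identity, (3.9) below, gives the theorem after two one-line estimates.

Several ingredients come from earlier work. The picture of the idle servers as a first-in-first-out queue is in [2], Remark 2.3, and our bound on the length of idle periods is essentially (3.23) of [2]. The construction of departures by thinning is standard [7]. It is applied to this model in [5], where it is also used to bound the number of idle servers. The use of martingales attached to cumulative idleness, to explain the limiting coefficient for policies that are blind to the rates, is due to [5], which is the work closest to ours. What we add is the exact identity obtained by revealing the arrivals and centering the weights. We combine it with a pathwise bound, of Skorohod reflection type, on the number of lost service opportunities. No result of [2] or [5] is used in the proofs.

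Section 2 describes the model and states the results. Section 3 contains the proofs, and Section 4 treats deterministic rates.

**2. Model description and main results.** Let $\mathbb D$ be the space of right-continuous real functions on $\mathbb R_+$ with left limits, with the Skorohod topology, and let $\Rightarrow$ denote convergence in law. For a function $x$, put

$$|x|_{*,T}=\sup_{t\le T}|x(t)|,\qquad \bar w_T(x,\delta)=\sup\{|x(t)-x(s)|: s,t\in[0,T],\ |t-s|\le\delta\},$$

and $x(0-)=x(0)$. We write $O_P(1)$ for a tight sequence of random variables and $o_P(1)$ for one that tends to zero in probability.

The model is that of [2]. The $n$th system has a random number $N^n\le 2n$ of servers, with rates

$$\mu_k^n=\widetilde\mu_k+n^{-1/2}\widehat\mu_k\ge0,\qquad k=1,\dots,N^n. \tag{2.1}$$

The pairs $(\widetilde\mu_k,\widehat\mu_k)$, $k\in\mathbb N$, are i.i.d., with $\widetilde\mu_k\ge0$ and $|\widehat\mu_k|\le\bar\mu$ for a constant $\bar\mu$. Let $\widetilde m$ be the law of $\widetilde\mu_1$, and let $\widehat\mu=E\widehat\mu_1$. We assume

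$$\mu:=E\widetilde\mu_1>0,\qquad E\widetilde\mu_1^2<\infty. \tag{2.2}$$

The initial number of customers is $X_0^n$. The pair $(X_0^n,N^n)$ is independent of the sequence $\{(\widetilde\mu_k,\widehat\mu_k)\}$, and

$$(\widehat X_0^n,\widehat N^n):=n^{-1/2}(X_0^n-N^n,\ N^n-n)\Rightarrow(\xi_0,\nu). \tag{2.3}$$

Initially $(X_0^n-N^n)^-$ servers are idle. Their identities may depend on the rates. We call the rates, the number of servers and the initial configuration the *environment*.

Let $\check U(i)$ be strictly positive i.i.d. random variables with mean 1 and variance $C^2\in[0,\infty)$. The $j$th arrival occurs at time $\tau_j^n=\sum_{i\le j}\check U(i)/\lambda^n$, and $A^n(t)$ is the number of arrivals in $[0,t]$. The arrival rates satisfy

$$n^{-1/2}(\lambda^n-n\mu)\to\widehat\lambda\in\mathbb R. \tag{2.4}$$

Let $B_k^n(t)$ be the indicator that server $k$ is busy, and let $I_k^n=1-B_k^n$ and $I^n=\sum_kI_k^n$. Sums over $k$ run from 1 to $N^n$ unless otherwise indicated. The number of services completed by server $k$ is

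$$D_k^n(t)=S_k\Big(\mu_k^n\int_0^tB_k^n(s)\,ds\Big), \tag{2.5}$$

where the $S_k$ are independent standard Poisson processes. The environment, the arrival process and $\{S_k\}$ are mutually independent. Service is never interrupted, and no server idles while a customer waits. Thus the number in the system, the queue length and the number of idle servers satisfy

$$X^n=X_0^n+A^n-\sum_kD_k^n,\qquad Q^n=(X^n-N^n)^+,\qquad I^n=(X^n-N^n)^-. \tag{2.6}$$

Under *policy* P1, a customer who finds idle servers goes to the one that has been idle longest. Servers idle since time zero are taken in order of their indices. Under *policy* P2, the customer goes to the idle server with the largest rate, with ties broken by index.

Set $\widehat X^n=n^{-1/2}(X^n-N^n)$. Let $\zeta$ be a centered normal variable with variance $\operatorname{Var}(\widetilde\mu_1)$ and let $w$ be a standard Brownian motion, with $(\xi_0,\nu)$, $\zeta$ and $w$ mutually independent. Put

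$$\sigma^2=\mu(C^2+1),\qquad \beta=\widehat\lambda-\widehat\mu-\zeta-\mu\nu,\qquad \gamma=E\widetilde\mu_1^2/\mu.$$

The main result is Theorem 2.1 of [2].

THEOREM 2.1. *Under P1, $\widehat X^n\Rightarrow\xi$ in $\mathbb D$, where $\xi$ is the unique solution of*

$$\xi(t)=\xi_0+\sigma w(t)+\beta t+\gamma\int_0^t\xi(s)^-\,ds,\qquad t\ge0. \tag{2.7}$$

An *idle period* of a server runs from a service completion to the start of its next service, and may have length zero. The next statement contains Proposition 2.1 of [2], which considers only the last idle period of each server.

PROPOSITION 2.1. *Consider P1. Let $s>0$, $t_n\to s$ and $n^{1/2}(t_n-s)\to\infty$. With probability tending to one, some idle period ends in $[s,t_n]$. The largest and the smallest length of such periods, multiplied by $n^{1/2}$, both converge in law to $\mu^{-1}\xi(s)^-$.*

For P2, let $\mu_{\min}$ be the smallest point of the support of $\widetilde m$.

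THEOREM 2.2. *Suppose that $0$ is not an isolated point of the support of $\widetilde m$. Under P2, $\widehat X^n\Rightarrow\xi$ in $\mathbb D$, where $\xi$ is the unique solution of*

$$\xi(t)=\xi_0+\sigma w(t)+\beta t+\mu_{\min}\int_0^t\xi(s)^-\,ds,\qquad t\ge0. \tag{2.8}$$

REMARK 2.1. Theorem 2.2 of [2] assumes that the rates are bounded and that the initially idle servers are the slowest ones. Neither assumption is needed here. Unbounded rates under P2 are also considered in [5].

REMARK 2.2. The condition on the support holds whenever $\widetilde\mu_1>0$ a.s. It is not stated in [2], but it is used there in the assertion that $g(\varepsilon)>0$, following (3.29). It cannot be omitted. For example, if the rates take only the values 0 and 2 and all servers start busy, then every idle server has rate 2, although $\mu_{\min}=0$. Remark 3.1 shows that the conclusion fails whenever the condition does. Theorem 2.1 requires no such condition.

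Informally, the coefficient of $\int\xi^-$ is the average rate of an idle server. Under P1, server $k$ becomes idle at rate about $\mu_k^n$, and the time it then stays idle does not depend on $k$. Its share of the total idleness is thus about $\mu_k^n/\sum_j\mu_j^n$, which gives the average $\sum_k(\mu_k^n)^2/\sum_k\mu_k^n\approx\gamma$. Under P2, arrivals outpace the completions of the fast servers, so almost all the idleness falls on the slowest ones.

**3. Proofs.** We drop the superscript $n$, except in $\lambda^n$. Fix an arbitrary $T>0$ and write $\|x\|=|x|_{*,T}$. Integrals against counting processes are over $(0,t]$.

Give server $k$ a *clock* $\Pi_k(t)=S_k(\mu_kt)$, which rings whether or not the server is busy. A ring completes a service if the server is busy, and is *lost* otherwise. That is, we replace (2.5) by

$$D_k=\Pi_k-L_k,\qquad L_k(t)=\int_0^tI_k(s-)\,d\Pi_k(s). \tag{3.1}$$

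This does not change the law of the system. Indeed, condition on the environment and the arrivals. In both constructions, after each arrival or completion, the residual service times of the busy servers are independent exponentials with rates $\mu_k$, independent of the past. Routing is the same function of the past in both, so the laws agree by induction over these epochs.

Let $\mathcal F_t$ be generated by the environment, the *entire* path of $A$, and the clocks up to time $t$. Given $\mathcal F_0$, the clocks are independent Poisson processes. Almost surely, no two of $A,\Pi_1,\dots,\Pi_N$ jump together. Put

$$\Lambda=\sum_k\mu_k,\qquad \gamma_n=\Lambda^{-1}\sum_k\mu_k^2,\qquad \varepsilon_n=n^{-1/2}\max_k\mu_k,$$

with $\gamma_n=0$ if $\Lambda=0$. Also put $\Pi=\sum_k\Pi_k$, $L=\sum_kL_k$, $\widehat L=n^{-1/2}L$ and $\widehat I=n^{-1/2}I=\widehat X^-$. By (2.6) and (3.1),

$$\widehat X=Y+\widehat L,\qquad\text{where } Y=\widehat X_0+n^{-1/2}(A-\Pi). \tag{3.2}$$

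The process $Y$ does not depend on the policy.

We use two standard facts. The first is the functional central limit theorem for renewal processes ([3], Section 14). For a standard Poisson process $S$, the processes

$$\widehat A(t)=n^{-1/2}(A(t)-\lambda^nt),\qquad \widehat S(t)=n^{-1/2}(S(nt)-nt)$$

converge in law to centered Brownian motions with variance parameters $\mu C^2$ and 1, respectively.

The second is the Lenglart–Rebolledo inequality ([7], Lemma 5.7). Let $H_k$ be left-continuous adapted processes, bounded on $[0,T]$ by a finite $\mathcal F_0$-measurable variable. Given $\mathcal F_0$, the process

$$M(t)=\sum_k\int_0^tH_k(s)\,(d\Pi_k(s)-\mu_k\,ds)$$

is a square integrable martingale on $[0,T]$, with $\langle M\rangle(t)=\sum_k\mu_k\int_0^tH_k(s)^2ds$. The inequality states that $P(\|M\|>a)\le b/a^2+P(\langle M\rangle(T)>b)$ for $a,b>0$. Hence, for a sequence of such processes,

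$$\langle M\rangle(T)=o_P(1)\quad\text{implies}\quad\|M\|=o_P(1). \tag{3.3}$$

The following proposition applies to both policies.

PROPOSITION 3.1. (i) *We have $\|\widehat I\|\le\|Y\|$ and $\widehat L(T)\le\|Y\|$.*

(ii) *Suppose that $\varepsilon_n=o_P(1)$ and that $Y\Rightarrow\eta$, a continuous process. Let $c_n$ be random variables converging in probability to a constant $c\ge0$, and set*

$$e(t)=n^{-1/2}\sum_k(\mu_k-c_n)\int_0^tI_k(s)\,ds. \tag{3.4}$$

*If $\|e\|=o_P(1)$ for every $T$, then $\widehat X$ converges in law to the unique solution of $\xi=\eta+c\int_0^\cdot\xi(s)^-ds$.*

PROOF. (i) By (3.2), $\widehat X\ge Y$, so $\widehat I\le Y^-$. If $L(T)>0$, let $s$ be the time of the last lost ring in $(0,T]$. Some server is idle at $s$, so $\widehat X(s)<0$. Therefore $\widehat L(T)=\widehat L(s)=\widehat X(s)-Y(s)\le\|Y\|$.

(ii) By (i), $\|\widehat I\|=O_P(1)$. The martingale

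$$M(t)=\widehat L(t)-n^{-1/2}\sum_k\mu_k\int_0^tI_k(s)\,ds \tag{3.5}$$

has $\langle M\rangle(T)=n^{-1}\sum_k\mu_k\int_0^TI_k\,ds\le\varepsilon_nT\|\widehat I\|$. Thus $\|M\|=o_P(1)$ by (3.3). Now (3.2) reads

$$\widehat X=Y+r+c\int_0^\cdot\widehat X(s)^-ds,\qquad r=M+e+(c_n-c)\int_0^\cdot\widehat I(s)\,ds,$$

and $\|r\|=o_P(1)$ for every $T$. Hence $Y+r\Rightarrow\eta$.

For $y\in\mathbb D$, the equation $x=y+c\int_0^\cdot x(s)^-ds$ has a unique solution $\Phi(y)$, obtained by Picard iteration. Gronwall's inequality gives $\|\Phi(y)-\Phi(y')\|\le\exp(cT)\|y-y'\|$. Skorohod convergence to a continuous path is locally uniform, so $\Phi$ is continuous at every continuous $y$. By the continuous mapping theorem, $\widehat X=\Phi(Y+r)\Rightarrow\Phi(\eta)$. □

PROOF OF THEOREM 2.1. The distribution of the environment enters only through the following lemma. It does not involve the queue, and we prove it afterwards.

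LEMMA 3.1. *In probability, $\Lambda/n\to\mu$, $\gamma_n\to\gamma$ and $\varepsilon_n\to0$. Moreover, $Y\Rightarrow\eta$, where $\eta(t)=\xi_0+\sigma w(t)+\beta t$.*

By Proposition 3.1, it suffices to prove $\|e\|=o_P(1)$ with $c_n=\gamma_n$. The weights $a_k=\mu_k-\gamma_n$ in (3.4) are $\mathcal F_0$-measurable. Since $0\le\gamma_n\le\max_k\mu_k$, they satisfy

$$\sum_ka_k\mu_k=0,\qquad |a_k|\le n^{1/2}\varepsilon_n. \tag{3.6}$$

Suppose that a server completes a service at time $s$. If $Q(s-)>0$, it starts another at once. Otherwise, under P1, the next $I(s-)$ arrivals go to the servers that were already idle, and the following arrival goes to it. Whichever server it is, its idle period therefore has length

$$V(s)=1_{\{Q(s-)=0\}}\big(\tau_{A(s-)+I(s-)+1}-s\big).$$

This formula defines $V(s)\ge0$ for all $s\ge0$. The process $V$ is left-continuous, and it is adapted because the $\tau_j$ are $\mathcal F_0$-measurable. On $[0,T]$ it is bounded by $\tau_{A(T)+N+1}$. The initially idle servers have all started work by time $V(0)$.

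Let $v=\|V\|$. If $s\le T$ and $0<u<V(s)\wedge1$, then $A(s+u)-A(s-)\le I(s-)$. Hence

$$\lambda^n(v\wedge1)\le n^{1/2}\big(\|\widehat I\|+2|\widehat A|_{*,T+1}\big).$$

Since $\lambda^n/n\to\mu>0$, and $\|\widehat I\|\le\|Y\|=O_P(1)$, we obtain

$$n^{1/2}v=O_P(1). \tag{3.7}$$

Let $U_k(t)$ be the remaining idle time of server $k$ at time $t$, equal to zero when the server is busy. It jumps by $V(s)$ when the server completes a service at $s$, and it decreases at unit rate while the server is idle. Thus, for $t\le T$,

$$\int_0^tI_k\,ds=\int_0^tV\,dD_k+U_k(0)-U_k(t),\qquad 0\le U_k(t)\le vI_k(t). \tag{3.8}$$

Multiply by $n^{-1/2}a_k$, sum over $k$, and substitute $D_k=\Pi_k-L_k$. Because $\sum_ka_k\mu_k=0$, we may compensate all the clocks without changing the sum. This gives

$$
\begin{aligned}
e(t)={}&n^{-1/2}\sum_ka_k\int_0^tV(s)\,(d\Pi_k(s)-\mu_k\,ds)\\
&-n^{-1/2}\sum_ka_k\int_0^tV\,dL_k+n^{-1/2}\sum_ka_k\big(U_k(0)-U_k(t)\big).
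\end{aligned}\tag{3.9}
$$

The first line is a martingale. By (3.6), its predictable quadratic variation at $T$ is

$$n^{-1}\sum_ka_k^2\mu_k\int_0^TV^2ds\le\varepsilon_n^2\,T\,(\Lambda/n)\,(n^{1/2}v)^2.$$

By (3.6), (3.8) and Proposition 3.1(i), the second line is bounded in absolute value on $[0,T]$ by

$$\varepsilon_nv\big(L(T)+2\|I\|\big)\le3\varepsilon_n\,(n^{1/2}v)\,\|Y\|.$$

Both bounds are $o_P(1)$, by Lemma 3.1 and (3.7). In view of (3.3), $\|e\|=o_P(1)$, and the theorem is proved. □

PROOF OF LEMMA 3.1. By (2.3), $N/n\to1$ in probability. The strong law of large numbers and the bound $|\mu_k-\widetilde\mu_k|\le\bar\mu n^{-1/2}$ give $\Lambda/n\to\mu$ and $n^{-1}\sum_k\mu_k^2\to E\widetilde\mu_1^2$ in probability. Hence $\gamma_n\to\gamma$. For $a>0$,

$$P\Big(\max_{k\le2n}\widetilde\mu_k>an^{1/2}\Big)\le2a^{-2}E\big[\widetilde\mu_1^2;\ \widetilde\mu_1>an^{1/2}\big]\to0,$$

so $\varepsilon_n=o_P(1)$.

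Next, let

$$b=n^{-1/2}(\lambda^n-\Lambda)=n^{-1/2}(\lambda^n-n\mu)-\mu\widehat N-n^{-1}\sum_{k\le N}\widehat\mu_k-n^{-1/2}\sum_{k\le N}(\widetilde\mu_k-\mu).$$

Replacing $N$ by $n$ in the last term causes an error with second moment $\operatorname{Var}(\widetilde\mu_1)E|N/n-1|$. This tends to zero, since $N\le2n$. After the replacement, that term is independent of $(\widehat X_0,\widehat N)$. The central limit theorem, the law of large numbers, (2.3) and (2.4) therefore give $(\widehat X_0,b)\Rightarrow(\xi_0,\beta)$.

Given $\mathcal F_0$, the process $\Pi$ is Poisson with rate $\Lambda$. So $Y$ has the law of

$$\widehat X_0+bt+\widehat A(t)-\widehat S(\Lambda t/n),\qquad t\ge0,$$

where the environment, $\widehat A$ and $\widehat S$ are independent. Since $\Lambda/n\to\mu$ and $\widehat S$ has a continuous limit, the last two terms converge to a Brownian motion with variance parameter $\mu C^2+\mu=\sigma^2$. The convergence is joint with that of $(\widehat X_0,b)$, and the two limits are independent. □

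PROOF OF PROPOSITION 2.1. Take $T=s+1$. Consider a completion at a time $u\le T$. If $Q(u-)=0$, then $A(u+V(u))-A(u)=I(u-)+1$. Otherwise $V(u)=I(u-)=0$. In either case, on $\{v\le1\}$,

$$|n^{-1/2}\lambda^nV(u)-\widehat I(u-)|\le n^{-1/2}+\bar w_{T+1}(\widehat A,v).$$

By (3.7), it follows that $n^{1/2}V(u)=\mu^{-1}\widehat I(u-)+o_P(1)$, uniformly over these completions. An idle period ending in $[s,t_n]$ starts in $[s-v,t_n]$. Since $\widehat I\Rightarrow\xi^-$, which is continuous, its length multiplied by $n^{1/2}$ is $\mu^{-1}\widehat I(s)+o_P(1)$, again uniformly.

It remains to show that such a period exists. The number of rings in $(s,(s+t_n)/2]$ is $\Lambda(t_n-s)/2+O_P(n^{1/2})$, and only $O_P(n^{1/2})$ of them are lost. Since $n^{1/2}(t_n-s)\to\infty$, with probability tending to one this interval contains a completion and $v<(t_n-s)/2$. The idle period that follows this completion ends in $[s,t_n]$. □

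PROOF OF THEOREM 2.2. We apply Proposition 3.1 with $c_n=\mu_{\min}$. Fix $\delta>0$, and let $K=\{k\le N:\mu_k>\mu_{\min}+2\delta\}$. For large $n$, every server outside $K$ has $|\mu_k-\mu_{\min}|\le2\delta$, so

$$\|e\|\le2\delta T\|\widehat I\|+G,\qquad G=n^{-1/2}\sum_{k\in K}\mu_k\int_0^TI_k\,ds.$$

Since $\|\widehat I\|=O_P(1)$ and $\delta$ is arbitrary, it suffices to prove $G=o_P(1)$. As in [2], we use the excess of arrivals over the completions of the fast servers.

Let $J$, $\Pi_K$ and $\Lambda_K$ be the sums of $I_k$, $\Pi_k$ and $\mu_k$ over $k\in K$. The condition on the support gives

$$g:=\tfrac12E[\widetilde\mu_1;\ \widetilde\mu_1<\mu_{\min}+\delta]>0.$$

For large $n$, the servers with $\widetilde\mu_k<\mu_{\min}+\delta$ lie outside $K$. Also $(\lambda^n-\Lambda)/n=o_P(1)$. By the law of large numbers, the event $\{\lambda^n-\Lambda_K\ge gn\}$ thus has probability tending to one. The pathwise bounds below hold on this event.

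Put $W(t)=\widehat A(t)-n^{-1/2}(\Pi_K(t)-\Lambda_Kt)$. The subtracted process has the law of $\widehat S(\Lambda_Kt/n)$, with $S$ independent of $\mathcal F_0$, and $\Lambda_K/n=O_P(1)$. Hence $\|W\|=O_P(1)$, and $\bar w_T(W,\ell)=o_P(1)$ whenever $\ell=o_P(1)$.

Suppose that $J>0$ throughout $[s,t]\subset[0,T]$. Then every arrival in $(s,t]$ goes to a server in $K$, so $A(t)-A(s)\le J(s)+\Pi_K(t)-\Pi_K(s)$. Therefore

$$gn^{1/2}(t-s)\le n^{-1/2}J(s)+|W(t)-W(s)|. \tag{3.10}$$

Call the connected components of $\{t\in[0,T]:J(t)>0\}$ *excursions*. By (3.10), each excursion has length at most

$$\ell=g^{-1}n^{-1/2}\big(\|\widehat I\|+2\|W\|\big),\qquad\text{and}\quad n^{1/2}\ell=O_P(1).$$

An excursion that starts at $s>0$ has $J(s)=1$. By (3.10) again, its length is at most

$$\ell'=g^{-1}n^{-1/2}\big(n^{-1/2}+\bar w_T(W,\ell)\big),\qquad\text{and}\quad n^{1/2}\ell'=o_P(1).$$

The excursion containing time zero, if there is one, contributes at most $\varepsilon_n\|I\|\ell$ to $G$. Outside it, a server $k\in K$ has at most $\Pi_k(T)$ idle periods. Each of these occupies a length at most $\ell'$ of $[0,T]$. Thus

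$$G\le\varepsilon_n\|\widehat I\|\,(n^{1/2}\ell)+(n^{1/2}\ell')\,n^{-1}\sum_k\mu_k\Pi_k(T).$$

Given $\mathcal F_0$, the variable $n^{-1}\sum_k\mu_k\Pi_k(T)$ has mean $T\gamma_n\Lambda/n=O_P(1)$, so it is itself $O_P(1)$. Hence $G=o_P(1)$. □

REMARK 3.1. The condition in Theorem 2.2 is necessary. Suppose that $0$ is isolated in the support of $\widetilde m$, and let $a>0$ be the next point of the support. Then $\mu_{\min}=0$, and the conclusion would be $\widehat X\Rightarrow\eta$.

The servers with $\widetilde\mu_k=0$ have total rate at most $2\bar\mu n^{1/2}$. So, throughout $[0,1]$, at most $I(0)+n^{1/2}(2\bar\mu+o_P(1))$ of them are idle. All other servers have rate at least $a/2$ for large $n$. By (3.2) and (3.5),

$$\widehat X(1)-Y(1)\ge\frac a2\int_0^1\big(\widehat X(s)^--\widehat X(0)^--2\bar\mu\big)^+ds-o_P(1).$$

Suppose that $\widehat X\Rightarrow\eta$. Then $\widehat X(1)\ge Y(1)$, and the two have the same limit law. Taking expectations of $\arctan\widehat X(1)-\arctan Y(1)\ge0$ and using tightness, we get $\widehat X(1)-Y(1)=o_P(1)$. It follows that $\eta(s)^-\le\xi_0^-+2\bar\mu$ on $[0,1]$ a.s. This is impossible, since $\sigma>0$ and $w$ is independent of $(\xi_0,\beta)$.

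**4. Policy P1 in deterministic environment.** The proof of Theorem 2.1 does not require the rates to have a limiting distribution. Let $N^n$ and $\mu_k^n\ge0$ now be deterministic, and define $\Lambda^n$, $\gamma_n$ and $\varepsilon_n$ from them as in Section 3. Replace (2.1)–(2.4) by the hypotheses below, and keep the rest of the model.

COROLLARY 4.1. *Suppose that $\widehat X_0^n\Rightarrow\xi_0$ and that, for finite constants $\mu>0$, $\beta$ and $\gamma$,*

$$\lambda^n/n\to\mu,\qquad n^{-1/2}(\lambda^n-\Lambda^n)\to\beta,\qquad\gamma_n\to\gamma,\qquad\varepsilon_n\to0.$$

*Under P1, $\widehat X^n$ converges in law to the solution of (2.7), with $\sigma^2=\mu(C^2+1)$ and with $w$ independent of $\xi_0$.*

PROOF. The first three assertions of Lemma 3.1 are immediate from the hypotheses. The fourth follows from the last paragraph of its proof. The proof of Theorem 2.1 then applies unchanged. □

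Corollary 4.1 of [2] is the case where $N^n=n$ and the pairs $(\widetilde\mu_k,\widehat\mu_k)$ take finitely many values, the $l$th of them $np_l+O(1)$ times. In that case $\Lambda^n=n\mu+n^{1/2}\widehat\mu+O(1)$, so $\beta=\widehat\lambda-\widehat\mu$.
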